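\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mi}{\underline{-1}}
\newcommand{\pl}{\underline{+1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathfrak{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\CAP}{CAP}

\title[Metastability on the hexagonal lattice: a short proof]{A short proof of metastability for the Ising model on the hexagonal lattice}
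\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Apollonio, Jacquier, Nardi and Troiani on the low-temperature Metropolis dynamics of the Ising model on the hexagonal lattice in a weak field. They describe the metastable state, the energy barrier, the critical configurations, the mean and the law of the transition time, the mixing time and the spectral gap. The proof uses an isoperimetric inequality at a single perimeter and one local rule for lowering the energy. It needs no reference path and no test flow. It also shows that the constant $10$ in the published prefactor must be replaced by $7$ when $2<J/h<3$.
\end{abstract}

\maketitle

\section{Introduction}

A system is metastable when it stays for a long time near a local minimum of its energy and then moves abruptly to a lower one. In a ferromagnet magnetized against a weak field, the move begins with the nucleation of a droplet large enough to grow. One wants to know how long this takes and what the droplet looks like. At low temperature and in finite volume, two general methods reduce these questions to the study of the energy landscape: the pathwise approach \cite{MNOS,OV} and the potential-theoretic approach \cite{BM,BdH}. The classical examples are the Ising models on the square and cubic lattices \cite{NS,BAC}; see \cite{Jac} for a review.

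The hexagonal lattice was treated by Apollonio, Jacquier, Nardi and Troiani \cite{AJNT}. Later work on this lattice concerns Kawasaki dynamics \cite{BJ} and the case of zero field \cite{KS}. The proof in \cite{AJNT} is the only one we know of. It sorts the local minima into families and bounds the depth of each, and it compares the energies along a reference path. It then solves the isoperimetric problem for polyiamonds of every area, examines six types of saddle, and constructs a test flow.

Here we obtain all the main results of \cite[Section~2.3]{AJNT} from three observations.
\begin{enumerate}
\item The perimeter of any set of sites has the parity of its area. Because of this, the isoperimetric problem need only be solved at one perimeter, where a count of rows and a sum of squares settle it.
\item One local argument shows that every nonconstant configuration reaches a lower energy over a small barrier. Once a droplet lies slightly below the critical energy, this descent takes it to a constant configuration, and its area tells us which. This replaces the reference path.
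\item Adding two sites outside a convex droplet always costs at least $2J-2h$. Applied after the last visit of a path to a suitable set, this identifies the gate without any description of the dead ends.
\end{enumerate}
Each critical configuration is then a separate junction between two valleys, and the prefactor is a sum over junctions. The only results we quote are textbook facts on reversible Markov chains.

Several ingredients are borrowed. The critical shapes, the bar moves, the idea of examining boundary angles and the values of the test function come from \cite{AJNT}. The minimal perimeter of a polyiamond was found by Harary and Harborth \cite{HH}. We take the row count from Gru{\ss}ien \cite{Gru} and the sum of squares from F\"ulep and Sieben \cite{FS}. Monochromatic rows on a torus are used as in Nardi and Zocca \cite{NZ}. The capacity estimates follow the scheme of \cite{BM,BdH}, and deriving an exponential law from a geometric number of returns is classical.

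Section~\ref{sec:model} contains the model and the statements, and Section~\ref{sec:geometry} the geometric tools. The descent is constructed in Section~\ref{sec:recurrence} and the barrier is computed in Section~\ref{sec:barrier}. Section~\ref{sec:other} treats the gate and the probabilistic statements. The isoperimetric inequality is proved in Section~\ref{sec:iso}.

\section{Model description and main results}\label{sec:model}

\subsection{The Ising model on the hexagonal lattice}
Take an $L\times L$ parallelogram of the triangular lattice with periodic boundary conditions. Let $\Lambda$ be the set of its $2L^2$ triangular faces, which we call \emph{sites}. Two sites are \emph{neighbors} if they share an edge; this makes $\Lambda$ a hexagonal lattice on a torus.

We identify a configuration $\sigma\in\X=\{-1,+1\}^\Lambda$ with its set $S$ of plus sites. Thus the constant configurations are $\mi=\emptyset$ and $\pl=\Lambda$. The \emph{area} of $S$ is $|S|$. Its \emph{boundary} consists of the unit edges that separate a plus from a minus, and its \emph{perimeter} $p(S)$ is their number. Up to an additive constant, the Hamiltonian $-\frac J2\sum_{\{i,j\}}\sigma(i)\sigma(j)-\frac h2\sum_i\sigma(i)$, with the first sum over pairs of neighbors, equals
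\[
H(S)=J\,p(S)-h\,|S| .
\]
So $H(\mi)=0$, and $\pl$ is the only ground state. The Metropolis chain $(X_t)_{t\in\mathbb N}$ moves between configurations that differ at one site with probability
\[
P(S,S')=|\Lambda|^{-1}e^{-\beta[H(S')-H(S)]_+},
\]
and otherwise stays put. It is reversible with respect to $\mu\propto e^{-\beta H}$. All limits are taken as $\beta\to\infty$ with $J,h,L$ fixed, and $C$ denotes positive constants independent of $\beta$. We work under the hypothesis of \cite{AJNT}, without its requirement $h<1$.

\begin{condition}\label{cond}
$J\ge 2h>0$, the number $\frac J{2h}-\frac12$ is not an integer, and $|\Lambda|\ge(4J/h)^2$.
\end{condition}

\subsection{Definitions and notation}
A \emph{path} is a sequence of configurations, each obtained from the previous one by a single flip. Its \emph{height} is the largest energy on it. The \emph{communication height} $\Phi(S,B)$ is the least height of a path from $S$ to a configuration or set of configurations $B$. The \emph{stability level} of $S$ is
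\[
V_S=\Phi\bigl(S,\{S':H(S')<H(S)\}\bigr)-H(S),\qquad V_{\pl}=\infty .
\]
Let $\Gamma_m=\max_{S\ne\pl}V_S$, and let $\X^m$ be the set where this maximum is attained. Put $\X_V=\{S:V_S>V\}$.

A path from $\mi$ to $\pl$ is \emph{optimal} if its height is $\Phi(\mi,\pl)$, and its configurations of that energy are \emph{saddles}. A \emph{gate} is a set of saddles met by every optimal path. It is \emph{minimal} if no proper subset is a gate.

We write $\tau_B=\min\{t>0:X_t\in B\}$. The mixing time $t^{mix}_\beta(\epsilon)$ is the least $t$ with $\max_S\|P^t(S,\cdot)-\mu\|_{TV}\le\epsilon$. The spectral gap $\rho_\beta$ is one minus the second largest eigenvalue of $P$.

Define the integer $r=r^*\ge0$ and the number $\delta\in(0,1)$ by $\frac J{2h}-\frac12=r+\delta$, and set
\[
\Gamma^{Hex}=
\begin{cases}
(6r+7)J-(6r^2+10r+5)h,&\delta<\frac12,\\
(6r+9)J-(6r^2+14r+9)h,&\delta\ge\frac12 .
\end{cases}
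\]

A \emph{hexagon} is a convex union of sites. It is described by its six side lengths, where a side of length $0$ stands for a corner of angle $\pi/3$. Let $Q^-$ and $Q^+$ be hexagons with sides
\[
Q^-:\ (r+2,\,r,\,r+1,\,r+1,\,r+1,\,r),\qquad
Q^+:\ (r,\,r+2,\,r+1,\,r+1,\,r+1,\,r+2).
\]

\begin{definition}
A \emph{protocritical} hexagon is a translate of a rotation of $Q^-$ if $\delta<\frac12$, and of $Q^+$ if $\delta\ge\frac12$. Its sides of length $r+2$ are \emph{long}. A \emph{trapezoid} on a side of a hexagon consists of two outside sites based on consecutive unit edges of that side, and the site between them. The set $\W$ of \emph{critical configurations} consists of all unions of a protocritical hexagon with two of the three sites of a trapezoid on one of its long sides.
\end{definition}

In the notation of \cite{AJNT}, $Q^-=E_{B_5}(r^*)$, $Q^+=E_{B_1}(r^*+1)$ and $\W=\tilde{\mathcal S}(A_i^*)\cup\tilde{\mathcal D}(A_i^*)$.

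\subsection{Main results}
Condition~\ref{cond} is assumed throughout. The statements that involve $\Gamma^{Hex}$ or $\W$ exclude $\delta=\frac12$, as in \cite{AJNT}, where these objects are not defined for that value.

\begin{proposition}[Recurrence]\label{prop:rec}
We have $\X_{2J}=\{\mi,\pl\}$, and for every $\epsilon>0$,
\[
\frac1\beta\log\max_S\Prob_S\bigl(\tau_{\{\mi,\pl\}}>e^{\beta(2J+\epsilon)}\bigr)\longrightarrow-\infty .
\]
\end{proposition}

\begin{theorem}[Metastable state]\label{thm:ident}
If $\delta\ne\frac12$, then $\X^m=\{\mi\}$ and $\Gamma_m=\Phi(\mi,\pl)=\Gamma^{Hex}$.
\end{theorem}

\begin{theorem}[Mean transition time]\label{thm:sharp}
If $\delta\ne\frac12$, then
\[
\E_{\mi}[\tau_{\pl}]=\frac{1+o(1)}{k}\,e^{\beta\Gamma^{Hex}},\qquad
k=\begin{cases}
5(r^*+1),&\delta<\frac12,\\
10(r^*+1),&\delta>\frac12,\ r^*\ge1,\\
7,&\delta>\frac12,\ r^*=0 .
\end{cases}
\]
\end{theorem}

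\begin{theorem}[Law of the transition time]\label{thm:law}
Let $T_\beta$ be the least $n$ with $\Prob_{\mi}(\tau_{\pl}\le n)\ge1-e^{-1}$. Then $\E_{\mi}[\tau_{\pl}]/T_\beta\to1$, and $\Prob_{\mi}(\tau_{\pl}>tT_\beta)\to e^{-t}$ for all $t\ge0$.
\end{theorem}

In particular, for $\delta\neq\frac12$, $\beta^{-1}\log\tau_{\pl}\to\Gamma^{Hex}$ in probability under $\Prob_{\mi}$.

\begin{theorem}[Mixing time and spectral gap]\label{thm:mix}
Let $\delta\ne\frac12$ and $0<\epsilon<1$. For large $\beta$, both $t^{mix}_\beta(\epsilon)$ and $1/\rho_\beta$ lie between $C^{-1}e^{\beta\Gamma^{Hex}}$ and $Ce^{\beta\Gamma^{Hex}}$.
\end{theorem}

\begin{theorem}[Gate]\label{thm:gate}
If $\delta\ne\frac12$, every optimal path visits $\W$, and $\W$ is the only minimal gate.
\end{theorem}

\begin{remark}
The third line of the formula for $k$ covers $2<J/h<3$, where \cite{AJNT} gives $k=10$. This range is admitted by their formal hypothesis, though not by their informal assumption $J\gg h$. In it, some critical configurations contain two protocritical hexagons and are counted twice in \cite{AJNT}. For all other parameters the values agree.
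\end{remark}

\section{Geometry of the model}\label{sec:geometry}

Replacing $(J,\beta)$ by $(J/h,\beta h)$, we assume from now on that $h=1$, so
\[
J=2r+1+2\delta\ge2 .
\]
In particular $\delta<\frac12$ forces $r\ge1$. Condition~\ref{cond} gives $L\ge\sqrt8\max\{2,2r+1\}>3r+5$. All we use about the size of the torus is
\begin{equation}\label{eq:L}
L\ge3r+6 .
\end{equation}

If $S$ contains $e(S)$ pairs of neighbors, then
\begin{equation}\label{eq:parity}
p(S)=3|S|-2e(S)\equiv|S|\pmod 2 .
\end{equation}
Adding a site with $n$ plus neighbors changes the perimeter by $3-2n$. Hence a flip lowers the energy if it aligns a spin with the majority of its neighbors, and raises it otherwise. A \emph{leaf} is a plus site with at most one plus neighbor.

A \emph{row} is the set of sites between two consecutive parallel lattice lines. There are $L$ rows in each of three directions. Every hexagon that we use on the torus meets at most $2r+4\le L-2$ rows in each direction, so it misses the two rows beyond each of its sides.

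\subsection{Bars}
Consider a straight segment of the boundary, of length $l\ge1$, with the pluses along one side of it. The \emph{bar on} the segment consists of the $l$ sites based on it on the other side and the $l-1$ sites between them.

Now consider a side of the boundary, of length $l$, whose two end angles, measured through the pluses, are $2\pi/3$. The \emph{bar under} it consists of the $2l+1$ sites that touch it within these angles and along its plus side. For $l=0$, that is, at a corner of angle $\pi/3$, this bar is the corner site.

The \emph{rise} of a path is its height minus its initial energy.

\begin{lemma}\label{lem:bar}
Flip the sites of a bar in order, from one end to the other.
\begin{enumerate}[label=(\alph*)]
\item Filling a bar of minuses on a segment of length $l$ has rise at most $2J-2$ and changes the energy by at most $J-(2l-1)$.
\item Emptying a bar of pluses under a side of length $l$ has rise at most $J+2l-1$ and changes the energy by at most $2l+1-J$.
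\end{enumerate}
\end{lemma}

\begin{proof}
In (a), each site has a plus neighbor when it is added, and the third, fifth, \dots\ sites have two. So after $n$ flips the energy has changed by at most $J-n$ for odd $n$ and $2J-n$ for even $n$.

In (b), each site has a minus neighbor when it is removed, and the second, fourth, \dots\ sites and the last site have two. So after $n\le2l$ flips the change is at most $J+n$ for odd $n$ and $n$ for even $n$. After the last flip it is at most $2l+1-J$.
\end{proof}

We will use the following cases. The entries are upper bounds.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c}
\text{move}&\text{rise}&\text{change of energy}\\ \hline
\text{fill, } l=r+2&2J-2&-(2-2\delta)\\
\text{fill, } l=r+1&2J-2&2\delta\\
\text{empty, } l=r+1&2J-2\delta&2-2\delta\\
\text{empty, } l\le r&2J-2-2\delta&-2\delta
\end{array}
\end{equation}

Filling the bar on a side of a hexagon shortens that side by one and lengthens the two adjacent sides by one. Emptying a bar does the opposite. Thus $Q^+$ and $Q^-$ arise from the regular hexagon $R$ of side $r+1$ by filling and by emptying one bar. A protocritical hexagon $Q$ therefore has perimeter and area
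\[
p_*=6(r+1)\pm1,\qquad a=6(r+1)^2\pm2(r+1)-1=\frac{p_*^2-7}{6},
\]
with the signs of $Q^\pm$. Writing $\Gamma$ for $\Gamma^{Hex}$, we have
\[
\Gamma=J(p_*+2)-(a+2)=H(Q)+2J-2 .
\]
Critical configurations have energy $\Gamma$. Since $H(Q)>H(R)=6(r+1)(J-r-1)\ge6$, we also have $\Gamma>2J$. We call a configuration or a path \emph{allowed} if its energy or height is at most $\Gamma$.

\subsection{Two perimeter bounds}
The first bound is proved in Section~\ref{sec:iso}.

\begin{theorem}\label{thm:iso}
If $a\le|S|\le|\Lambda|/3$, then $p(S)\ge p_*$, with equality only if $S$ is a protocritical hexagon.
\end{theorem}

\begin{corollary}\label{cor:iso}
Let $Q$ be a protocritical hexagon.
\begin{enumerate}[label=(\alph*)]
\item An allowed configuration of area $a$ is protocritical.
\item Every configuration of area $a+2$ has energy at least $\Gamma$.
\item If $a\le|S|\le a+2r+1$ and $H(S)\le H(Q)$, then $S$ is protocritical.
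\end{enumerate}
\end{corollary}

\begin{proof}
The theorem applies, because $a+2r+2\le6(r+2)^2\le|\Lambda|/3$ by \eqref{eq:L}. If $S$ is not protocritical and $|S|\in\{a,a+2\}$, then $p(S)>p_*$, so $p(S)\ge p_*+2$ by \eqref{eq:parity}. This gives (a) and (b). If $a<|S|\le a+2r+1$, then $H(S)\ge H(Q)+J-(2r+1)>H(Q)$. With (a), this gives (c).
\end{proof}

\begin{lemma}\label{lem:outside}
Let $K$ be a hexagon, let $S\subseteq K$, and let $Y$ be a set of at most three sites outside $K$. Unless $Y$ is a trapezoid on a side of $K$,
\[
H(S\cup Y)\ge H(S)+(J-1)|Y| .
\]
\end{lemma}

\begin{proof}
In the neighbor graph on $K\cup Y$, contract $K$ to one vertex, discarding its internal edges and keeping multiple edges. If the result has no cycle, it has at most $|Y|$ edges. Then $p(S\cup Y)\ge p(S)+3|Y|-2|Y|$ by \eqref{eq:parity}, as required.

Otherwise there is a cycle. It passes through $K$, because no three sites are mutual neighbors. Say it leaves $K$ across a horizontal side, with $K$ below. Its first site $y_1$ is based on that side. The other two neighbors of $y_1$ lie in the same row, point downwards and have no neighbor in $K$. So the cycle continues through one of them, $y_2$, to a third site $y_3$, which must have a neighbor in $K$. Now $y_3$ points upwards and lies in the row of $y_1$ or in the next row. It can have a neighbor in $K$ only if it is based on the same side as $y_1$. Hence $Y=\{y_1,y_2,y_3\}$ is a trapezoid.
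\end{proof}

\section{Recurrence property}\label{sec:recurrence}

Put $\theta=\min\{2\delta,\,2-2\delta\}\le1$.

\begin{lemma}\label{lem:V}
Every $S\notin\{\mi,\pl\}$ satisfies $V_S\le2J-2+\theta$.
\end{lemma}

\begin{proof}
If some spin disagrees with two of its neighbors, flipping it lowers the energy. If two neighboring minus sites each have a plus neighbor, flipping them in turn lowers the energy, with rise at most $J-1$. So assume that neither happens.

Look at the cycle of six sites around a vertex of the boundary. By our assumption, each run of pluses in it has length at least $2$ and each run of minuses has length at least $3$. So there is just one run of each kind, and the plus run has length $2$ or $3$. The boundary is therefore a union of disjoint closed curves whose angles, on the plus side, are $2\pi/3$ or $\pi$. Moreover, the sites touching such a curve are plus on one side of it and minus on the other, so Lemma~\ref{lem:bar} applies along it.

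Fix one of the curves. If it contains a straight segment of length $r+2$, fill the bar on that segment. This includes the case of a straight line around the torus. If it has a side of length at most $r$, empty the bar under that side. By \eqref{eq:table}, either move lowers the energy with rise at most $2J-2$.

In the remaining case all sides have length $r+1$, so the curve is the boundary of a copy of $R$. The following moves flip only sites that touch it.
\begin{itemize}
\item If $\delta\le\frac12$, fill one bar to obtain the outline of $Q^+$, and then fill the bars on its two sides of length $r+2$, which are not adjacent. The rise is at most $2\delta+2J-2$. The energy changes by at most $2\delta-2(2-2\delta)<0$.
\item If $\delta>\frac12$, empty one bar to obtain the outline of $Q^-$, and then empty the bar under a side of length $r$. The rise is at most $2J-2\delta$. The energy changes by at most $(2-2\delta)-2\delta<0$.
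\end{itemize}
In both cases the rise is at most $2J-2+\theta$.
\end{proof}

Since $\X$ is finite, repeated use of the lemma gives the following.

\begin{corollary}\label{cor:descent}
From every $S\notin\{\mi,\pl\}$ there is a path of rise at most $2J-2+\theta<2J$ that ends in $\{\mi,\pl\}$ at an energy below $H(S)$.
\end{corollary}

We call such a path a \emph{descent}. The descent from $\mi$ or $\pl$ is the trivial path. Note that if $S\ne\mi$ and $H(S)\le0$, then a descent from $S$ ends at $\pl$.

\section{Identification of the maximal stability level}\label{sec:barrier}

\subsection{Lower bound}
Every path from $\mi$ to $\pl$ passes through area $a+2$, so $\Phi(\mi,\pl)\ge\Gamma$ by Corollary~\ref{cor:iso}(b). A path from $\mi$ to a configuration of negative energy can be continued to $\pl$ by a descent, which stays below $2J<\Gamma$. Hence
\begin{equation}\label{eq:lower}
\Phi(\mi,\pl)\ge V_{\mi}\ge\Gamma>2J .
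\end{equation}

\subsection{Upper bound}
Let $\PP$ be the set of allowed configurations that consist of a protocritical hexagon and one more site. That site is adjacent to the hexagon, so these configurations have energy $\Gamma-J+1$.

\begin{proposition}\label{prop:valleys}
Let $\delta\ne\frac12$.
\begin{enumerate}[label=(\alph*)]
\item If $S\in\PP$, then $\Phi(S,\mi)<\Gamma$.
\item If $T$ is a trapezoid on a long side of a protocritical hexagon $Q$, then $\Phi(Q\cup T,\pl)<\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
A descent that starts below energy $H(Q)-\theta$ stays below $\Gamma$, so by Corollary~\ref{cor:iso}(b) it never has area $a+2$. It therefore ends at $\mi$ if it starts from a smaller area, and at $\pl$ if it starts from a larger one. It is thus enough to get below energy $H(Q)-\theta$, by removing sites in (a) and adding sites in (b), while staying below $\Gamma$.

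(a) Remove the extra site. Then empty the bars under the sides of length $r$. There are two such sides, not adjacent, if $\delta<\frac12$, and one if $\delta>\frac12$. By \eqref{eq:table} we stay below $\Gamma$, and we end at least $4\delta$, respectively $2\delta$, below $H(Q)$. In both cases this exceeds $\theta$.

(b) Extend $T$ to the whole bar, two sites at a time. The perimeter alternates between $p_*+1$ and $p_*+2$ and the area exceeds $a+2$, so we stay below $\Gamma$. We end $2-2\delta$ below $H(Q)$, which exceeds $\theta$ if $\delta<\frac12$. If $\delta>\frac12$, fill also the bar on the second long side. By \eqref{eq:table} we stay below $\Gamma$ and end at least $2(2-2\delta)>\theta$ below $H(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Each $W\in\W$ is one flip away from an element of $\PP$ and one flip away from a configuration $Q\cup T$ as in (b). Therefore
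\begin{equation}\label{eq:through}
\parbox{0.8\textwidth}{for each $W\in\W$ there is a path from $\mi$ to $\pl$ through $W$ on which all other configurations have energy below $\Gamma$.}
\end{equation}
With \eqref{eq:lower}, this gives $V_{\mi}=\Phi(\mi,\pl)=\Gamma>2J$. By Lemma~\ref{lem:V}, all nonconstant configurations have stability level below $2J$.
\end{proof}

\section{Proofs of the other results}\label{sec:other}

\subsection{The gate}

\begin{lemma}\label{lem:exits}
Let $S$ be an allowed configuration that consists of a protocritical hexagon $Q$ and two more sites. An allowed flip from $S$ either deletes a leaf and leads to $\PP$, or completes the two sites to a trapezoid on a side of $Q$.
\end{lemma}

\begin{proof}
If a site is added and no trapezoid is formed, Lemma~\ref{lem:outside} gives energy at least $H(Q)+3J-3>\Gamma$.

Since $H(S)=\Gamma$ by Corollary~\ref{cor:iso}(b), a deleted site must be a leaf. If it lies outside $Q$, the result is in $\PP$. It can lie in $Q$ only if $Q$ has a corner of angle $\pi/3$, that is, only if $r=0$ and $Q$ is $R$ with one site attached. In that case the result consists of $R$ and two other sites, and its perimeter is at most $8$. As $p(R)=6$, one of the two sites is adjacent to $R$. It forms a protocritical hexagon with $R$, so the result is again in $\PP$.
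\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gate}]
By Theorem~\ref{thm:ident}, the optimal paths are the allowed paths from $\mi$ to $\pl$. Let $(S_i)$ be one. Its last configuration of area $a$ is protocritical by Corollary~\ref{cor:iso}(a), so the next one is in $\PP$. Let $S_j$ be the last configuration of the path in $\PP$, and let $Q\subset S_j$ be protocritical. Then $|S_i|>a$ for all $i\ge j$. Hence $S_{j+1}$ consists of $Q$ and two more sites. By Lemma~\ref{lem:exits} and the choice of $j$, we have $S_{j+2}=Q\cup T$ for a trapezoid $T$ on a side of $Q$. If that side is long, then $S_{j+1}\in\W$.

Suppose it is not long. Let $K$ be the hexagon formed by $Q$ and the bar on that side, so that $S_{j+2}\subseteq K$ and $|K|\le a+2r+1$. Let $i>j+2$ be the first later time at which the path has two sites outside $K$, and put $S'=S_i\cap K$. The step to $S_i$ added one of these two sites, so $S_{i-1}$ consists of $S'$ and one more site. In particular $|S'|\ge a$. By Lemma~\ref{lem:outside},
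\[
H(S')\le H(S_i)-(2J-2)\le H(Q).
\]
So $S'$ is protocritical by Corollary~\ref{cor:iso}(c). But then $S_{i-1}\in\PP$, contrary to the choice of $j$.

Thus every optimal path visits $\W$. By \eqref{eq:through}, each $W\in\W$ is a saddle and belongs to every gate. So $\W$ is the only minimal gate.
\end{proof}

\subsection{Capacities}
For $S,S'$ that differ by one flip, put
\[
c(S,S')=e^{-\beta H(S)}P(S,S')=|\Lambda|^{-1}e^{-\beta\max\{H(S),H(S')\}} .
\]
Let $\D(f)=\sum c(S,S')\,(f(S)-f(S'))^2$, summed over unordered pairs. For a nonempty $B\subset\X$ and $x\in\X\setminus B$, let $u$ be the function with $u(x)=1$ and $u|_B=0$ that is harmonic elsewhere. It takes values in $[0,1]$. We use the following standard identities \cite[Chapter~7]{BdH}:
\begin{gather}
\CAP(x,B):=e^{-\beta H(x)}\,\Prob_x(\tau_B<\tau_x)=\D(u)=\min_{f(x)=1,\ f|_B=0}\D(f),\label{eq:dirichlet}\\
\E_x[\tau_B]=\frac1{\CAP(x,B)}\sum_Se^{-\beta H(S)}u(S).\label{eq:mean}
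\end{gather}

Call $c(S,S')(u(S)-u(S'))$ the current from $S$ to $S'$. For $0<s\le1$, harmonicity shows that the currents leaving the set $\{u\ge s\}$ add up to $\CAP(x,B)$, and all of them are nonnegative. So no current exceeds $\CAP(x,B)$. Summing along a self-avoiding path of least height, we get, for all $S$ and $S'$,
\begin{equation}\label{eq:current}
|u(S)-u(S')|\le C\,\CAP(x,B)\,e^{\beta\Phi(S,S')} .
\end{equation}
Taking $S=x$ and $S'\in B$ shows that $1/\Prob_x(\tau_B<\tau_x)\le Ce^{\beta(\Phi(x,B)-H(x))}$. The left side bounds the expected number of visits to $x$ before $\tau_B$, from any starting point. Summing over $x\notin B$ gives
\begin{equation}\label{eq:hit}
\max_S\E_S[\tau_B]\le C\exp\Bigl(\beta\max_{x\notin B}\bigl(\Phi(x,B)-H(x)\bigr)\Bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Lemma~\ref{lem:V} and \eqref{eq:lower} give $\X_{2J}=\{\mi,\pl\}$. For this set $B$, Corollary~\ref{cor:descent} and \eqref{eq:hit} give $\max_S\E_S[\tau_B]\le Ce^{2J\beta}$. By Markov's inequality and the Markov property, $\Prob_S(\tau_B>n\lceil2Ce^{2J\beta}\rceil)\le2^{-n}$. Take $n$ of order $e^{\beta\epsilon}$.
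\end{proof}

From now on $x=\mi$, $B=\{\pl\}$ and $q=\CAP(\mi,\pl)=\Prob_{\mi}(\tau_{\pl}<\tau_{\mi})$.

\begin{lemma}\label{lem:mean}
We have $q\le Ce^{-\beta\Gamma}$ and $q\,\E_{\mi}[\tau_{\pl}]\to1$.
\end{lemma}

\begin{proof}
For the first claim, use the indicator of $\{|S|\le a+1\}$ in \eqref{eq:dirichlet}, together with Corollary~\ref{cor:iso}(b).

In the sum in \eqref{eq:mean}, the term $S=\mi$ equals $1$ and the terms with $H(S)>0$ tend to $0$. For any other $S$, a descent gives $\Phi(S,\pl)\le H(S)+2J$. By \eqref{eq:current}, the corresponding term is at most $Cqe^{2J\beta}$, which tends to $0$ because $\Gamma>2J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
By Lemma~\ref{lem:mean}, it suffices to show that $e^{\beta\Gamma}q\to k$.

Let $W\in\W$ have $m=m(W)$ leaves. A trapezoid on a given hexagon is determined by any two of its sites. So by Lemma~\ref{lem:exits}, the allowed flips from $W$ lead to exactly $m$ configurations in $\PP$ and to one configuration $W^+=Q\cup T$. Each of these $m+1$ pairs has $c=|\Lambda|^{-1}e^{-\beta\Gamma}$. Different $W$ give different pairs, since all critical configurations have the same area. Note that
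\begin{equation}\label{eq:junction}
\min_{s\in\mathbb R}\bigl[m(1-s)^2+s^2\bigr]=\frac m{m+1},\qquad\text{attained at }s=\frac m{m+1}.
\end{equation}

\emph{Upper bound.} Let $\mathcal A$ be the set of configurations joined to $\mi$ by an allowed path that avoids $\W$. Theorem~\ref{thm:gate} gives $\pl\notin\mathcal A$. Proposition~\ref{prop:valleys} then gives $\PP\subseteq\mathcal A$ and $W^+\notin\mathcal A$ for all $W\in\W$. In \eqref{eq:dirichlet}, take $f=1$ on $\mathcal A$, $f=m/(m+1)$ on $\W$, and $f=0$ elsewhere. Pairs that contain a configuration of energy above $\Gamma$ contribute $o(e^{-\beta\Gamma})$. Pairs of allowed configurations outside $\W$ contribute nothing. The pairs at each $W$ contribute the minimum in \eqref{eq:junction}, times $|\Lambda|^{-1}e^{-\beta\Gamma}$.

\emph{Lower bound.} By \eqref{eq:current}, Lemma~\ref{lem:mean} and Proposition~\ref{prop:valleys}, $u\to1$ on $\PP$ and $u(W^+)\to0$. In $q=\D(u)$, keep only the $m+1$ pairs at each $W$, and apply \eqref{eq:junction} with $s=u(W)$.

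The two bounds agree and give
\[
e^{\beta\Gamma}q\longrightarrow\frac1{|\Lambda|}\sum_{W\in\W}\frac{m(W)}{m(W)+1}.
\]

\emph{The sum for $r\ge1$.} A protocritical hexagon has no leaves, so repeatedly deleting leaves from $W$ returns $Q$. Thus $W$ determines $Q$ and $T$. There are $6L^2=3|\Lambda|$ protocritical hexagons. Each has $\nu$ long sides, where $\nu=1$ for $\delta<\frac12$ and $\nu=2$ for $\delta>\frac12$, and each long side carries $r+1$ trapezoids. Omitting an end site of $T$ gives $m=1$, and omitting the middle site gives $m=2$. Hence the limit is
\[
3\nu(r+1)\Bigl(\frac12+\frac12+\frac23\Bigr)=5\nu(r+1).
\]

\emph{The sum for $r=0$.} Now $R$ is the cycle of six sites around a vertex. The sets $Q\cup T$ are the unions of two such cycles around adjacent vertices, and there are $3L^2=\frac32|\Lambda|$ of them. The critical configurations arise by deleting one of the eight sites that lie on only one of the two cycles. Each arises once, because $W$ determines $W^+$. The four sites next to the common pair give $m=1$, and the other four give $m=2$. Hence the limit is $\frac32\bigl(4\cdot\frac12+4\cdot\frac23\bigr)=7$.\qed

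\subsection{Proofs of Theorems~\ref{thm:law} and~\ref{thm:mix}}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Start at $\mi$, and let $N$ be the number of times $t\in[0,\tau_{\pl})$ with $X_t=\mi$. Then $N$ is geometric with mean $1/q$, and $q\to0$, so $qN$ converges in law to a standard exponential variable. Also $N\le\tau_{\pl}$, and $\E_{\mi}[q(\tau_{\pl}-N)]\to0$ by Lemma~\ref{lem:mean}. So $q\tau_{\pl}$ has the same limit law. Its distribution function is continuous and strictly increasing on $[0,\infty)$, so $qT_\beta\to1$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Every $S$ satisfies $\Phi(S,\pl)\le H(S)+\Gamma$. Indeed, follow a descent; if it ends at $\mi$, then $H(S)\ge0$ and we continue along an optimal path. So \eqref{eq:hit} gives $\max_S\E_S[\tau_{\pl}]\le Ce^{\beta\Gamma}$.

We have $\mu(\pl)\to1$, so by stationarity $P^t(\pl,\pl)\to1$ uniformly in $t$. Also $\Prob_{\mi}(\tau_{\pl}\le t)\le\Prob_{\mi}(N\le t)\le tq$. Therefore, uniformly in $t\ge1$,
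\[
1-tq-o(1)\le\max_S\|P^t(S,\cdot)-\mu\|_{TV}\le\frac{Ce^{\beta\Gamma}}t+o(1).
\]
Since $q\le Ce^{-\beta\Gamma}$, the bounds on the mixing time follow.

For the gap we use two standard facts \cite[Chapters~12 and~13]{LP}. The first is that $\rho_\beta\min_{s}\sum_Se^{-\beta H(S)}(f(S)-s)^2\le\D(f)$ for all $f$. For $f=u$, the terms $S=\mi$ and $S=\pl$ add up to at least $\frac12$, so $\rho_\beta\le2q$. The second is that $|1-\rho_\beta|^t\le2\max_S\|P^t(S,\cdot)-\mu\|_{TV}$. At $t=t^{mix}_\beta(\frac14)$ it gives $\rho_\beta\ge1/(2t)$.
\end{proof}

\section{Polyiamonds with minimal perimeter}\label{sec:iso}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Assume that $a\le|S|\le|\Lambda|/3$ and $p(S)\le p_*$. We must show that $S$ is protocritical.

\emph{Reduction to the plane.} Call a row \emph{mixed} if it contains both spins. A row is a cycle of $2L$ sites, so a mixed row contains at least two pairs of neighbors with opposite spins. Each pair of neighbors lies in exactly two rows. Hence at most $p(S)\le6r+7<2L$ rows are mixed.

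More than $L$ rows are therefore unmixed, and they occur in at least two directions. Rows in different directions intersect, so the unmixed rows all have the same spin. This spin is minus, since otherwise more than a third of the rows in some direction would lie in $S$. Cutting the torus along two minus rows in different directions, we may regard $S$ as a finite set in the plane with the same perimeter.

\emph{Connected sets.} Let $G$ be a component of $S$ for the neighbor relation. Suppose it meets $w_1,w_2,w_3$ rows in the three directions, and put $w=w_1+w_2+w_3$. The same count as above gives $p(G)\ge w\ge3$.

The rows met by $G$ form three bands, whose intersection is a hexagon $K\supseteq G$. Three of the six lines that bound the bands enclose an upward-pointing equilateral triangle containing $K$, say of side $d$. The other three lines cut off corners of sides $d-w_i\ge0$. These corners do not overlap, because $G$ touches every side of the triangle. So $|K|=d^2-\sum_i(d-w_i)^2$, which can be rewritten as
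\begin{equation}\label{eq:squares}
w^2-6|K|=3(2d-w)^2+2\sum_{i<j}(w_i-w_j)^2 .
\end{equation}
In particular $6|G|\le w^2\le p(G)^2$.

\emph{Conclusion.} Recall that $6|S|\ge6a=p_*^2-7$. If $S$ had two or more components, then $6|S|\le\sum_Gp(G)^2\le p(S)^2-18$, which is too small. So $S=G$ is connected. If $w<p_*$, then $6|S|\le(p_*-1)^2<p_*^2-7$. So $w=p_*$.

Now $p_*$ is odd and not divisible by $3$. Hence $2d\ne w$, and the $w_i$ are not all equal, so the right side of \eqref{eq:squares} is at least $3+4=7$. This gives $|K|\le a\le|S|$, so $S=K$ and equality holds. Equality means that $d=(p_*\pm1)/2$ and that two of the $w_i$ equal $2r+2$ while the third differs from them by one.

As $w=p_*$ is fixed, there are at most six possible values of $(d,w_1,w_2,w_3)$, and each determines $K$ up to translation. The six rotations of a protocritical hexagon have area $a$ and perimeter $p_*$, and no two are translates of each other. They therefore exhaust the possibilities.
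\end{proof}

\end{document}
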